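\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\title[Networks for the weak topology of $C_c(X)$]{Networks for the weak topology of $C_c(X)$: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $C_c(X)$ be the space of continuous real-valued functions on a Tychonoff space $X$ with the compact-open topology. Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski proved that for a Fr\'echet space $C_c(X)$ three conditions are equivalent: its weak topology has a $\sigma$-locally finite $k$-network, it has a countable $k$-network, and $X$ is countable. We give a short proof of this theorem, based on the observation that a uniformly bounded sequence of disjointly supported functions is weakly null. The proof uses no structure theory of Banach or Fr\'echet spaces, and it does not use Corson's theorem for compact $X$. The same method confirms a conjecture of these authors: for an arbitrary $X$, the space $C_c(X)$ is an $\aleph$-space in the weak topology if and only if $X$ is a countable $\aleph_0$-space.
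\end{abstract}

\maketitle

\section{Introduction}

The weak topology of a locally convex space (lcs) is rarely metrizable, but it often has a small network which can take the place of a base. A family $\Nn$ of subsets of a topological space is a \emph{$k$-network} if every compact subset of an open set $U$ is covered by finitely many members of $\Nn$ contained in $U$. A regular space is an \emph{$\aleph_0$-space} (Michael \cite{Mich}) if it has a countable $k$-network, and an \emph{$\aleph$-space} (O'Meara \cite{OMe}) if it has a $\sigma$-locally finite one. We write $E_w$ for an lcs $E$ with its weak topology, and call $E$ a \emph{weakly $\aleph$-space} or a \emph{weakly $\aleph_0$-space} if $E_w$ has the corresponding property.

For a Tychonoff space $X$, let $C_c(X)$ and $C_p(X)$ be the space of continuous real-valued functions on $X$ with the compact-open and the pointwise topology, respectively. Corson showed that, for compact $X$, the Banach space $C_c(X)$ is a weakly $\aleph_0$-space exactly when $X$ is countable, see \cite[Proposition 10.8]{Mich}. Sakai \cite{Sak} showed that $C_p(X)$ is an $\aleph$-space exactly when $X$ is countable. The following extension of Corson's theorem is the main result of Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski \cite{GKKM}. They state it for Fr\'echet spaces, but completeness will play no role here.

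\begin{theorem}\label{tMain}
Let $C_c(X)$ be a Fr\'echet (or just a metrizable) lcs. Then the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $C_c(X)$ is a weakly $\aleph$-space;
\item[{\rm (ii)}] $C_c(X)$ is a weakly $\aleph_0$-space;
\item[{\rm (iii)}] $X$ is countable.
\end{enumerate}
\end{theorem}

The proof in \cite{GKKM} has two cases. If $X$ has a non-scattered compact subset, then $C[0,1]$ embeds into $C_c(X)$ and Corson's theorem is applied. Otherwise the Asplund property of $C(K)$ for scattered $K$ shows that $C_c(X)$ contains no copy of $\ell_1$. One then needs the weak Fr\'echet--Urysohn property of bounded sets in Fr\'echet spaces without $\ell_1$, a metrization theorem for $\aleph$-spaces, and the density condition. For Banach spaces without $\ell_1$ this part was later strengthened by Gabriyelyan, K\c{a}kol and Zdomskyy \cite[Theorem 1.8]{GKZ}.

Our proof has no cases and needs none of these results. We attach a subset of $X$ to each member of a countable family obtained from the $k$-network, and use one sequence of bump functions to show that the finite sets among these subsets already cover $X$ (Proposition \ref{pCount}). This works for every Tychonoff space, so it answers \cite[Question 6.9]{GKKM} in the affirmative. The converse is a compactness argument. The proof of Theorem \ref{tMain} is complete at the end of Section \ref{sProof}.

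In Section \ref{sGeneral}, which is not needed for Theorem \ref{tMain}, we remove the assumption of metrizability and prove \cite[Conjecture 7.3]{GKKM}. We know of no earlier proof.

\begin{theorem}\label{tGeneral}
For a Tychonoff space $X$, the space $C_c(X)$ is a weakly $\aleph$-space if and only if it is a weakly $\aleph_0$-space if and only if $X$ is a countable $\aleph_0$-space.
\end{theorem}

Several ingredients have predecessors. Passing from a network in a function space to subsets of $X$ is a standard device which goes back to \cite[\S 10]{Mich}. Proposition \ref{pCount} is the counterpart of Sakai's theorem for the weak topology. Its closest relatives are the theorems of Sakai and Corson, and its proof may share ideas with their original proofs. Lemma \ref{lNet} is a form of the known fact that $\aleph$-spaces have countable $cs^\ast$-character, see \cite{Sak} and the proof of \cite[Theorem 2.2]{GKKM}. The $k$-network in Proposition \ref{pNetwork} is of the kind used in \cite[Theorem 7.2]{GKKM}, but we verify it directly, without a criterion in terms of convergent sequences. All the arguments we borrow are given in full.

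\section{Some known facts}

Throughout, $X$ is a Tychonoff space and $E:=C_c(X)$. The space $E_w$ is regular, being a Hausdorff topological vector space. We quote only the following classical results.

\begin{fact}\label{fClassic}
\begin{enumerate}
\item[{\rm (i)}] If $E$ is metrizable, then $X$ is hemicompact, that is, there are compact sets $K_1,K_2,\dots$ such that each compact subset of $X$ lies in one of them \cite{Arens}.
\item[{\rm (ii)}] Each $\mu\in E'$ is the integral with respect to a finite signed measure on a compact set $K\subset X$ \cite[7.6.5]{Jar}. Hence, by dominated convergence, $\mu(f_n)\to\mu(f)$ whenever $f_n\to f$ pointwise and $(f_n)$ is uniformly bounded on $K$.
\item[{\rm (iii)}] Weakly bounded subsets of an lcs are bounded \cite[Theorem 3.18]{Rud}. Hence a weakly compact subset of $E$ is uniformly bounded on each compact subset of $X$.
\end{enumerate}
\end{fact}

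The next lemma is folklore.

\begin{lemma}\label{lDisj}
Every infinite set $A\subset X$ has an infinite subset whose points have pairwise disjoint open neighborhoods.
\end{lemma}

\begin{proof}
Let $G$ be an open set containing infinitely many points of $A$. Take two of these points, and open neighborhoods of them in $G$ with disjoint closures. For one of the two neighborhoods, say $U$, the open set $G\setminus\overline{U}$ still contains infinitely many points of $A$. Start with $G=X$, select $U$ and its point, and repeat with $G\setminus\overline U$ in place of $G$.
\end{proof}

\section{A necessary condition for being a weakly $\aleph$-space}

We use the $k$-network only through the following lemma.

\begin{lemma}\label{lNet}
If $E$ is a weakly $\aleph$-space, then there is a countable family $\MM$ of subsets of $E$ such that every weakly open set $W\ni 0$ contains members $M_1\subset M_2\subset\cdots$ of $\MM$ satisfying
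\begin{equation}\label{eCatch}
\text{if $f_n\to 0$ weakly, then $f_n\in M_n$ for some $n$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Nn$ be a $\sigma$-locally finite $k$-network in $E_w$, and let $\Nn_0$ consist of its members whose weak closure contains $0$. Each locally finite family has only finitely many such members, so $\Nn_0$ is countable. Let $\MM$ be the family of finite unions of members of $\Nn_0$.

Given $W$, list the members of $\Nn_0$ contained in $W$ as $N_1,N_2,\dots$, with repetitions if necessary, and set $M_n:=N_1\cup\dots\cup N_n$. Let $f_n\to0$ weakly. A tail of this sequence together with $0$ is a weakly compact subset of $W$, so it is covered by finitely many members of $\Nn$ contained in $W$. One of them contains $f_n$ for infinitely many $n$, and so it belongs to $\Nn_0$ and equals some $N_i$. Thus $f_n\in N_i\subset M_n$ for some $n\geq i$.
\end{proof}

\begin{proposition}\label{pCount}
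If $C_c(X)$ is a weakly $\aleph$-space, then $X$ is countable.
\end{proposition}

\begin{proof}
Take $\MM$ from Lemma \ref{lNet}, and for $M\in\MM$ set
\[
A(M):=\{x\in X:\ |f(x)|<1 \text{ for all } f\in M\}.
\]
As $\MM$ is countable, it suffices to show that each $x\in X$ belongs to a \emph{finite} set of the form $A(M)$.

Fix $x$, and apply Lemma \ref{lNet} to $W:=\{f\in E: |f(x)|<1\}$. The sets $A(M_n)$ decrease, and they contain $x$ because $M_n\subset W$. Suppose that all of them are infinite, and choose distinct points $x_n\in A(M_n)$. Since the sets decrease, this relation is preserved when we pass to a subsequence of $(x_n)$. So, by Lemma \ref{lDisj}, we may assume that the points $x_n$ have pairwise disjoint open neighborhoods $U_n$.

Choose continuous functions $f_n:X\to[0,1]$ with $f_n(x_n)=1$ and $f_n=0$ outside $U_n$. They tend to $0$ pointwise, hence weakly by Fact \ref{fClassic}(ii). But $f_n\notin M_n$ for every $n$, because $f_n(x_n)=1$ and $x_n\in A(M_n)$. This contradicts (\ref{eCatch}).
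\end{proof}

\section{Proof of Theorem \ref{tMain}}\label{sProof}

For $D\subset X$ and $m\in\NN$, set $B(D,m):=\{f\in E: |f|\leq m \text{ on } D\}$.

\begin{proposition}\label{pNetwork}
If $X$ is countable and hemicompact, then $C_c(X)$ is a weakly $\aleph_0$-space.
\end{proposition}

\begin{proof}
Let $K_1,K_2,\dots$ be as in Fact \ref{fClassic}(i). The space $C_p(X)\subset\RR^X$ is metrizable and has a countable base $\BB$. We show that the countably many sets
\[
V\cap B(K_j,m), \qquad V\in\BB,\ j,m\in\NN,
\]
form a $k$-network in $E_w$. Let $C\subset U\subset E$, where $C$ is weakly compact and $U$ is weakly open, and fix $f\in C$. Take $\mu_1,\dots,\mu_s\in E'$ such that
\[
\{g\in E:\ |\mu_i(g)-\mu_i(f)|<1 \text{ for } 1\le i\leq s\}\subset U.
\]
Choose $j$ such that $K_j$ carries all the measures $\mu_i$ and then, by Fact \ref{fClassic}(iii), choose $m$ with $C\subset B(K_j,m)$. By Fact \ref{fClassic}(ii), each $\mu_i$ is sequentially continuous, hence continuous, on $B(K_j,m)$ with the pointwise topology. So there is $V\in\BB$ with
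\[
f\in V\cap B(K_j,m)\subset U.
\]
The set $V\cap B(K_j,m)$ contains $V\cap C$, which is a weak neighborhood of $f$ in $C$. By compactness, finitely many of the sets obtained in this way cover $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
The implication (ii)$\Rightarrow$(i) is trivial, (i)$\Rightarrow$(iii) is Proposition \ref{pCount}, and (iii)$\Rightarrow$(ii) follows from Fact \ref{fClassic}(i) and Proposition \ref{pNetwork}.
\end{proof}

\section{$C_c(X)$ over an arbitrary Tychonoff space $X$}\label{sGeneral}

A second application of Lemma \ref{lNet} gives a $k$-network in $X$.

\begin{proposition}\label{pAleph}
If $C_c(X)$ is a weakly $\aleph$-space, then $X$ is an $\aleph_0$-space.
\end{proposition}

\begin{proof}
By Proposition \ref{pCount}, $X$ is countable. For distinct $x,y\in X$ choose an open set $O_{x,y}\ni x$ whose closure misses $y$. Let $\OO$ be the countable family generated by $X$ and the sets $O_{x,y}$ under finite unions and intersections. Take $\MM$ from Lemma \ref{lNet}. For $M\in\MM$, let $S(M)$ be the set of all $x\in X$ such that, for every open $V\ni x$, some $f\in E\setminus M$ vanishes outside $V$. We show that the sets $S(M)\cap O$, where $M\in\MM$ and $O\in\OO$, form a $k$-network in $X$.

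Let $K$ be a nonempty compact subset of an open set $U\subset X$. For each $y\notin K$, finitely many sets $O_{x,y}$ cover $K$. As $X$ is countable, there is therefore a decreasing sequence $(O_n)$ in $\OO$ with $K\subset O_n$ and $\bigcap_n\overline{O_n}=K$. Choose numbers $a_x>0$, $x\in K$, with finite sum, and define $\mu\in E'$ by $\mu(f):=\sum_{x\in K}a_xf(x)$. Apply Lemma \ref{lNet} to $W:=\{f\in E:|\mu(f)|<1\}$.

If $x\in K$ and $V\ni x$ is open, there is a continuous $f\geq0$ vanishing outside $V$ with $f(x)=1/a_x$. Then $f\notin W$, so $f\notin M_n$. Hence $K\subset S(M_n)\cap O_n$ for every $n$, and it remains to show that one of these sets lies in $U$.

Suppose not, and pick $x_n\in (S(M_n)\cap O_n)\setminus U$ for each $n$. Take an open set $G$ with $K\subset G\subset\overline G\subset U$. Since $O_n\setminus\overline G$ is an open neighborhood of $x_n\in S(M_n)$, some $f_n\in E\setminus M_n$ vanishes outside it. If $L\subset X$ is compact, then the compact set $L\setminus G$ misses $\bigcap_n\overline{O_n}$. So for all large $n$ it misses $O_n$, and then $f_n=0$ on $L$. Thus $f_n\to0$ in $E$, which contradicts (\ref{eCatch}).
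\end{proof}

\begin{proof}[Proof of Theorem \ref{tGeneral}]
By Propositions \ref{pCount} and \ref{pAleph}, it remains to show that $E$ is a weakly $\aleph_0$-space whenever $X$ is a countable $\aleph_0$-space. This is \cite[Theorem 7.2]{GKKM}. We include a proof, which adds the boundedness argument given there to Proposition \ref{pNetwork}.

Let $\DD$ be a countable $k$-network in $X$ closed under finite unions and intersections. Let $K\subset X$ be compact and $C\subset E$ weakly compact. We claim that $C\subset B(D,m)$ for some $m\in\NN$ and some $D\in\DD$ containing $K$. List the members of $\DD$ containing $K$ in a sequence, and let $D_n$ be the intersection of the first $n$ terms. Each neighborhood of $K$ contains $D_n$ for all large $n$. If the claim fails, there are $x_n\in D_n$ and $f_n\in C$ with $|f_n(x_n)|>n$. Then $K\cup\{x_n:n\in\NN\}$ is a compact set on which $C$ is not uniformly bounded, contrary to Fact \ref{fClassic}(iii).

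Now the proof of Proposition \ref{pNetwork} applies with the members of $\DD$ in place of the sets $K_j$: choose $D$ and $m$ by the claim, for a compact set $K$ carrying $\mu_1,\dots,\mu_s$.
\end{proof}

\begin{remark}{\em
Suppose only that $E_w$ has a countable $cs^\ast$-network at $0$. This means a countable family $\Nn_0$ such that, for each weak neighborhood $W$ of $0$ and each weakly null sequence, some $N\in\Nn_0$ with $0\in N\subset W$ contains infinitely many terms of the sequence. The proof of Lemma \ref{lNet} needs no more than this. So this formally weaker condition can be added to the equivalent assertions of Theorems \ref{tMain} and \ref{tGeneral}.}
\end{remark}

\end{document}
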